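# Form factor and cumulants of matrix element fluctuations in chaotic maps beyond the leading semiclassical order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the generalized form factor $K_{ab}(\tau)$, which measures correlations between the diagonal matrix elements of two observables, through second order in the inverse Heisenberg time $1/T_H$ and for all rescaled times $\tau$. The systems are hyperbolic Markov maps, quantized as networks of random unitary scatterers, with or without time-reversal symmetry. For observables of zero mean, the dependence on $\tau$ first appears at order $1/T_H^2$. It equals the spectral form factor $K(\tau)$ times a convergent sum over classical periodic orbits. This replaces the law $K_{ab}\propto K(\tau)/(\tau T_H)$ suggested by Turek, Spehner, Müller and Richter, and we locate the term missing from their derivation. Our method rests on an explicit joint distribution for two neighboring eigenstates. It also gives the leading term of every cumulant of a diagonal matrix element, and shows that the excess kurtosis grows linearly with the Ehrenfest time.

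## I. INTRODUCTION

### A. Overview

In a classically chaotic system, the diagonal matrix elements of an observable fluctuate around its classical mean. Their variance is inversely proportional to the Heisenberg time $T_H$ and is fixed by the classical autocorrelation function [1,2]. Eckhardt and Main [3] introduced a generalized form factor $K_{ab}(\tau)$, $\tau=T/T_H$, which also probes correlations between different eigenstates, and evaluated it in the diagonal approximation. For the spectral form factor $K(\tau)$, the terms beyond that approximation come from periodic orbits that differ in close encounters [4,5].

Turek, Spehner, Müller and Richter [6] carried the simplest such orbit pairs over to $K_{ab}$. For observables of zero mean they found the factor $2-2\tau$ at order $1/T_H$. They asked whether it continues as $K(\tau)/\tau$ to higher orders and to $\tau>1$. The same linear term has recently been used as evidence for a multi-trace eigenstate thermalization hypothesis [7].

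Other results point in a different direction. The encounter theory of parametric correlations [8,9] implies that $K_{ab}$ is constant at order $1/T_H$ (see Sec. II). For diffusive conductors without time-reversal symmetry, Blanter and Mirlin [10] found correlations between distinct eigenfunctions at second order in the inverse conductance. They left the evaluation for chaotic systems open. Their sigma-model approach has a counterpart for eigenfunction moments on quantum graphs [11]. A hypothesis of local rotational invariance leads to a term proportional to $K(\tau)/T_H^2$, but does not fix its coefficient [7]. The same hypothesis ties higher moments of matrix elements to out-of-time-order correlators [12].

Here we determine both orders for a class of quantized hyperbolic maps. The new results are the term of order $1/T_H^2$ for all $\tau$ and both symmetry classes, its expression through periodic orbits, the underlying distribution of eigenstates, and the higher cumulants. We make no assumption about orbit correlations and no ansatz for the eigenvectors. In exchange, the quantization is random on a small phase-space scale, and $T_H\to\infty$ is taken at fixed Ehrenfest time.

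The next two subsections define the systems and state the results. Section II revisits the encounter calculation. In Sec. III we derive the joint distribution of eigenstates, and in Sec. IV the form factor and the cumulants. The error estimates are collected in the Appendix.

### B. Generalized form factor: definitions and main results

The classical system is specified by a finite, strongly connected, aperiodic directed graph. An edge $e$ runs from the vertex $e_-$ to the vertex $e_+$. We call a function $f$ on the edges a *flow* if
$$\sum_{e_-=v}f_e=\sum_{e_+=v}f_e\equiv f_v\quad\text{for all }v .$$
The edges are the cells of a Markov partition. Their volumes $\mu_e>0$ form a flow with $\sum_e\mu_e=1$. A trajectory at $e_-$ enters $e$ with probability $p_e=\mu_e/\mu_{e_-}$. This is the symbolic dynamics of a piecewise linear, volume-preserving hyperbolic map, such as the baker's map.

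An observable is a real function $a_e$, and $a(t)$ is its value at time $t$. An overbar on a function denotes the classical average, and we assume $\overline a=\overline b=0$.

We write $\beta=2$ in the absence of time-reversal symmetry and $\beta=1$ in its presence. For $\beta=1$ the graph has an involution $e\mapsto\bar e$, $v\mapsto\bar v$ that reverses edges and preserves $\mu$. We assume that at least one vertex satisfies $v=\bar v$. The odd part of an observable has vanishing diagonal elements, so in this case we take $a_{\bar e}=a_e$ and $b_{\bar e}=b_e$.

The quantum map $U$, defined in Sec. I C, has dimension $N=T_H$ and eigenphases $\theta_n$. With $s_{nm}=N(\theta_n-\theta_m)/2\pi$, the form factor is
$$K_{ab}(\tau)=\frac1N\Big\langle\sum_{n,m}a_{nn}\,b_{mm}\,h(s_{nm})\,e^{2\pi i\tau s_{nm}}\Big\rangle .\tag{1}$$
The brackets denote the ensemble average. The function $h$ is continuous and compactly supported, with $h(0)=1$. It averages over a window in $\tau$ of arbitrarily small fixed width. The spectral form factor $K=K_{11}$ tends to its random-matrix value as $N\to\infty$.

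Two classical quantities govern the result:
$$\sigma_{ab}=\sum_{t=-\infty}^{\infty}\overline{a(0)\,b(t)},\tag{2}$$
$$c_{ab}=-\sigma_{ab}+2\sum_{t=1}^\infty\Big(\frac1t\sum_{|\gamma|=t}p_\gamma A_\gamma B_\gamma-\sigma_{ab}\Big).\tag{3}$$
Here $\gamma$ runs over closed paths of $t$ edges with a marked starting point. The weight $p_\gamma=\prod_{e\in\gamma}p_e$ is the inverse expansion factor of the orbit, while $A_\gamma=\sum_{e\in\gamma}a_e$ and $B_\gamma=\sum_{e\in\gamma}b_e$. The series converges exponentially.

Our main result is that, uniformly in $\tau$,
$$\boxed{K_{ab}(\tau)=\frac{2\sigma_{ab}}{\beta N}+\frac{2}{\beta N^2}\Big[c_{ab}\,K(\tau)+(2-\beta)\,d_{ab}\Big]+O(N^{-5/2}).}\tag{4}$$
The classical constant $d_{ab}$ is given in Eq. (28). Behind Eq. (4) is the fact that two distinct levels at any bounded rescaled distance $s$ satisfy
$$\langle a_{nn}b_{mm}\rangle_s=\frac{2c_{ab}}{\beta N^2}+O(N^{-5/2}),\tag{5}$$
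independently of $s$. The mixed form factor, which could not be estimated in Ref. [6], obeys $K_{a1}=O(N^{-3/2})$.

The coefficient $c_{ab}$ is not determined by the time-correlation function. For the baker's map with symbols $\omega_t=\pm1$, the observables $\omega_0$ and $\omega_0\omega_1$ both have correlation function $\delta_{t0}$. Yet Eq. (3) gives $c_{aa}=-1$ for the first and $c_{aa}=+1$ for the second.

We also obtain the leading term of each cumulant of $a_{nn}$. For $\sigma_{aa}>0$, the third and fourth cumulants behave as $N\to\infty$ like
$$\langle\!\langle a_{nn}^3\rangle\!\rangle\simeq\frac{8}{\beta^2N^2}\sum_{t,t'}\overline{a(0)a(t)a(t')},\qquad
\frac{\langle\!\langle a_{nn}^4\rangle\!\rangle}{\langle\!\langle a_{nn}^2\rangle\!\rangle^2}\simeq\frac{24}{\beta}\,\frac{t_E+O(1)}{N}.\tag{6}$$
Here $t_E$ is the Ehrenfest time, and the term $O(1)$ stays bounded as $t_E$ grows.

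### C. Semiclassical limit

Each edge carries $N_e=N\mu_e$ channels. We take the $\mu_e$ rational and let $N\to\infty$ through values for which the $N_e$ are integers. The operator $\hat a$ multiplies the channels of $e$ by $a_e$. At each vertex, a unitary matrix $V_v$ of dimension $N_v=N\mu_v$ maps the incoming channels to the outgoing ones, and $U=\bigoplus_vV_v$.

For $\beta=2$ the $V_v$ are independent and Haar distributed. For $\beta=1$ we impose $V_{\bar v}=V_v^T$, and at vertices with $v=\bar v$ we take $V_v=Y^TY$ with $Y$ Haar distributed. Then $\mathcal TU\mathcal T=U^{-1}$ for $(\mathcal T\psi)_e=\psi_{\bar e}^*$, and we choose $\mathcal T$-invariant eigenvectors. Related quantizations appear in Refs. [13,14].

The randomness can be moved to smaller scales without changing the classical system. To do so, take the paths of $t_E$ edges as new edges and the paths of $t_E-1$ edges as new vertices, weighted by their probabilities. The observables are evaluated on the middle edge, with $t_E$ odd for $\beta=1$.

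In the refined network, $U$ shifts an observable along the path exactly as the classical map does. Hence $U^{-t}\hat aU^t$ commutes with $\hat b$ and has the classical correlation with it for $|t|<t_E$. This identifies $t_E$ as the Ehrenfest time. Refinement preserves all periodic orbits and their weights, so $\sigma_{ab}$ and $c_{ab}$ do not depend on $t_E$.

## II. ENCOUNTER CONTRIBUTIONS AT LEADING ORDER

We first explain why Eq. (4) differs from the result of Ref. [6]. This section concerns Hamiltonian flows with any number of degrees of freedom and uses the usual semiclassical assumptions of Ref. [5]. It amounts to expanding the parametric theory of Refs. [8,9] to lowest order in the perturbation. It is not used later.

For time-reversal even observables, one obtains $K_{ab}$ by inserting $A_\gamma B_\gamma/T^2$ into the orbit sum for $K$, where $A_\gamma$ and $B_\gamma$ are now time integrals. For a typical orbit $\langle A_\gamma B_\gamma\rangle\simeq\sigma_{ab}T$. The correlation integral $\sigma_{ab}$ extends over both signs of time, since the orbit is closed. The diagonal approximation thus gives $2\sigma_{ab}/\beta T_H$.

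Consider orbit pairs with $r$ encounters, where encounter $\alpha$ has $l_\alpha$ stretches of duration $t_\alpha$, and put $\ell=\sum_\alpha l_\alpha$. Their density is proportional to
$$T\Big(T-\sum_\alpha l_\alpha t_\alpha\Big)^{\ell-1}\Big/\prod_\alpha t_\alpha .\tag{7}$$
Only terms independent of all the $t_\alpha$ survive the integration over action differences [5].

The stretches of an encounter sample the same values of the observables. Each encounter therefore contributes $l_\alpha^2t_\alpha$, rather than $l_\alpha t_\alpha$, to the covariance:
$$\langle A_\gamma B_\gamma\rangle\simeq\sigma_{ab}\Big[T+\sum_\alpha l_\alpha(l_\alpha-1)t_\alpha\Big].\tag{8}$$
In the product of (8) with the numerator of (7), the coefficient of $t_1\cdots t_r$ is proportional to
$$\frac{(\ell-1)!}{(\ell-r)!}\Big[(\ell-r)-\sum_\alpha(l_\alpha-1)\Big]=0.\tag{9}$$
Every family of partner orbits thus gives zero at order $1/T_H$. For a single two-encounter, the cancellation says that $(T-2t_1)(T+2t_1)$ has no term linear in $t_1$.

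The term $-2\tau$ of Ref. [6] results from omitting the sum in Eq. (8). The actual dependence on $\tau$ is of higher order, beyond the accuracy of Eqs. (7) and (8).

## III. JOINT DISTRIBUTION OF EIGENSTATES

### A. Exact density

We collect $k=1$ or $k=2$ eigenvectors $\psi_i$ in a matrix $\Psi$, so that $U\Psi=\Psi z$ with $z=\mathrm{diag}(z_i)$ and $z_i=e^{i\theta_i}$. For $k=2$ we assume $\theta_1-\theta_2=O(1/N)$.

Let $\Psi_e$ be the block of $\Psi$ on the edge $e$, and define $G_e=\Psi_e^\dagger\Psi_e$ and $G_v=\sum_{e_-=v}G_e$. The matrix elements of $\hat a$ between the $\psi_i$ form the matrix $\sum_ea_eG_e$. The Gram matrices satisfy
$$\sum_eG_e=1,\qquad\sum_{e_+=v}G_e=z^\dagger G_vz,\qquad G_{\bar e}=G_e^*\quad(\beta=1).\tag{10}$$

We find their density from a Kac–Rice formula; see Ref. [15] for this method in another setting. Let $U'$ be the restriction of $U$ to the orthogonal complement of $\Psi$. Put $\Delta=z_1-z_2$ for $k=2$ and $\Delta=1$ for $k=1$. By Weyl's integration formula, the invariant measure of a circular ensemble is proportional to
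$$|\Delta|^\beta\prod_i|\det(z_i-U')|^\beta\,d\theta\,d\Psi\,dU'.$$
In any other ensemble the density of $(\theta,\Psi)$ is therefore proportional to $|\Delta|^\beta\varrho\,\mathcal D$, where
$$\mathcal D=\Big\langle\prod_i|\det(z_i-U')|^\beta\Big\rangle_{U\Psi=\Psi z}\tag{11}$$
is a conditional average. The factor $\varrho$ is the probability density of the event $U\Psi=\Psi z$, divided by the same density in the circular ensemble.

For the network, $\varrho\,d\Psi$ is a product of three kinds of factors.

1. Lebesgue measure on complex $N_e\times k$ matrices induces $(\det G_e)^{N_e-k}dG_e$. On an edge with $e=\bar e$ the block is real, and the exponent is $(N_e-k-1)/2$.

2. A Haar matrix sends the incoming block to a uniformly distributed matrix with the same Gram matrix. The density of this image is $(\det G_v)^{-(N_v-k)}$ times a delta function that enforces Eq. (10).

3. At a vertex with $v=\bar v$, the eigenvalue equation says that $Y$ maps the incoming block of $\Psi z^{-1/2}$ to a real matrix. Integrating the density in item 2 over real matrices changes the exponent to $-(N_v-k+1)/2$.

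For $\beta=1$, each pair $\{e,\bar e\}$ or $\{v,\bar v\}$ contributes once. One of the vertex constraints follows from the others, and its delta function cancels against that of the circular ensemble. On the affine space (10), the density of $G$ is thus
$$\mathcal P_k\propto|\Delta|^\beta\,e^{-\beta NI(G)/2}\Big(\frac{\prod_v\det G_v}{\prod_e\det G_e}\Big)^{\beta k/2}\,\Xi(G)\,\mathcal D,\tag{12}$$
with
$$I(G)=\sum_e\mu_e\ln\frac{\det G_{e_-}}{\det G_e},\qquad\Xi(G)=\Big(\prod_{e=\bar e}\det G_e\prod_{v=\bar v}\det G_v\Big)^{-1/2}.\tag{13}$$
For $\beta=2$ we set $\Xi=1$.

By strict concavity of $\ln\det$, the function $I$ is minimal exactly when $G_e=p_eG_{e_-}$. Together with Eq. (10), this means $G_e=\mu_e\mathbb 1$, which we abbreviate as $G=\mu$.

### B. The determinants

Fix a vertex $0$, with $0=\bar0$ if $\beta=1$. Let $\Pi$ project on the channels entering it, so that $U_o=U(1-\Pi)$ describes the network opened there. The Appendix shows that $(\zeta-U_o)^{-1}$ is bounded for $|\zeta|\ge1$, except on an event of exponentially small probability. We discard this event. The Appendix also shows that only a small neighborhood of $G=\mu$ matters.

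Restricted to the channels leaving $0$, the matrix $S(\zeta)=\Pi(\zeta-U_o)^{-1}$ is the scattering matrix of the open network. It is unitary for $|\zeta|=1$, and
$$\det(\zeta-U)=\det(\zeta-U_o)\,\det\big(1-V_0S(\zeta)\big).\tag{14}$$

We begin with the second factor. Let $\varphi_j$ be the part of $\psi_j$ that leaves $0$. The eigenvalue equation gives $(z_j-U_o)\psi_j=z_j\varphi_j$ and $\psi_j^\dagger(z_j-U_o)=z_j\psi_j^\dagger\Pi$. For $\zeta-z_j=O(1/N)$ it follows that
$$\begin{aligned}(1-V_0S)\varphi_j&=(\zeta/z_j-1)\,V_0\Pi(\zeta-U_o)^{-1}\psi_j,\\ \varphi_i^\dagger(1-V_0S)\varphi_j&=(\zeta/z_j-1)\,[\delta_{ij}+O(1/N)].\end{aligned}\tag{15}$$
Take the Schur complement with respect to the span of the $\varphi_j$, whose Gram matrix is $G_0$. The factors $\zeta/z_j-1$ drop out of the complement. In the determinant they account for the $k$ known zeros. Hence
$$|\det(z_i-U')|=\frac{|\det(z_i-U_o)|}{\det G_0}\,\big|\det\big(1-V_0'S'(z_i)\big)\big|\,[1+O(1/N)].\tag{16}$$
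Here $V_0'$ is the circular matrix of dimension $N_0-k$ that the conditioning leaves random. The matrix $S'(\zeta)$ is obtained from $S$ by closing the $k$ fixed channels. It is unitary, smooth in $\zeta$, and symmetric for $\beta=1$. Neither $S'$ nor the error term involves $V_0'$.

We turn to the first factor. The ensemble is invariant under changes of basis within each edge that respect $\mathcal T$. We may therefore assume that $\Psi_e=G_e^{1/2}$ occupies the first $k$ channels of $e$. These channels span a space $\mathcal E$ of fixed dimension. Under the conditioning,
$$U_o=U_F+\Omega_1V'\Omega_2 .$$
The matrix $U_F$ maps the incoming blocks of $\Psi$ to the outgoing blocks of $\Psi z$ at the vertices $v\ne0$. The matrix $V'$ consists of the remaining random blocks, of dimensions $N_v-k$. The unitaries $\Omega_{1,2}$ depend smoothly on $G$ and differ from the identity only in $\mathcal E$.

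Let $V_\perp$ be the compression of $V'$ to $\mathcal E^\perp$. Another Schur complement gives
$$\det(\zeta-U_o)=\det(\zeta-V_\perp)\,{\det}_{\mathcal E}\big(\zeta-U_F-\Omega_1\Sigma\,\Omega_2\big).\tag{17}$$
The self-energy $\Sigma$ sums all excursions by $V'$ that start and end in $\mathcal E$. Both $V_\perp$ and $\Sigma$ are independent of $G$, and $\Sigma=O(N^{-1/2})$ by the Appendix.

In the basis formed by the vertex blocks of $\Psi$, one finds
$$|{\det}_{\mathcal E}(z_i-U_F)|=\frac{|\det L(G)|}{\prod_{v\ne0}\det G_v}+O(1/N).$$
Here $L$ is the reduced block Laplacian,
$$L_{vv'}=\delta_{vv'}G_v-\sum_{e:\,v'\to v}G_e,\qquad v,v'\neq0 .$$
Its determinant does not vanish near $G=\mu$, because the graph is strongly connected.

It remains to average the last determinant in Eq. (16) over $V_0'$. For $k=1$, invariance makes this average a constant. For $k=2$, it depends only on the eigenphases of $S'(z_1)^\dagger S'(z_2)$. The derivative of this matrix with respect to $G$ has bounded rank. Its norm is $O(1/N)$, since $S'(z_1)^\dagger S'(\zeta)=1$ at $\zeta=z_1$ for every $G$. By the Appendix, the relative change of the average with $G$ is then $O(|G-\mu|/N)$.

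### C. Asymptotic distribution

Collecting these factors, we obtain at fixed eigenphases
$$\mathcal P_k(G)\propto e^{-\beta NI(G)/2}\,Z(G)^{\beta k}\,\Xi(G)\,[1+\epsilon(G)],\qquad Z(G)=\frac{|\det L(G)|}{\big(\prod_e\det G_e\prod_v\det G_v\big)^{1/2}}.\tag{18}$$
The error $\epsilon$ has a smooth part, which is $O(N^{-1/2})$ together with each of its derivatives. For $k=2$ it has a further part of size $O(|G-\mu|/N)$.

For $k=1$, the matrices $G_e$ are the intensities $\rho_e=\|\psi_e\|^2$, and $\det L$ is a sum over spanning trees. The exponent is
$$I(\rho)-I(\mu)=\sum_e\mu_e\ln\frac{p_e}{\rho_e/\rho_{e_-}} .$$
This is the relative entropy familiar from classical large deviations, but with its two arguments interchanged. Apart from the power of $\det L$ and the vertex factors, Eq. (18) has the form of the occupation density of a Markov chain in a Dirichlet environment [16].

## IV. MATRIX ELEMENT FLUCTUATIONS

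### A. Leading term

Let $\mathcal F$ be the space of real flows with $\sum_ef_e=0$. For positive numbers $\nu_e$ and $\nu_v$, define
$$q_\nu(f)=\sum_e\frac{f_e^2}{\nu_e}-\sum_v\frac{f_v^2}{\nu_v},\qquad J(\nu)=\int_{\mathcal F}df\,e^{-q_\nu(f)/2}.\tag{19}$$
Then $I(\mu+f)=I(\mu)+q_\mu(f)/2+O(f^3)$.

Let $u_e$ be the conditional classical average of $\sum_ta(t)$, given that the trajectory is on $e$ at time zero. Let $u_v$ be the same average given the vertex $v$. We define $w$ from $b$ in the same way.

By stationarity, $\mu u\in\mathcal F$. By the Markov property, the increment $\alpha_e=u_e-u_{e_-}$ differs from $a_e$ by the difference of a vertex function between $e_+$ and $e_-$. This is Gordin's martingale decomposition [17]. Such differences drop out against flows, so the bilinear form of $q_\mu$ satisfies
$$q_\mu(\mu u,f)=\sum_e\alpha_ef_e=\sum_ea_ef_e,\qquad f\in\mathcal F .$$
Under the weight $e^{-q_\mu/2}$, the covariance of $\sum_ea_ef_e$ with $f$ is therefore $\mu u$. Its covariance with $\sum_eb_ef_e$ is
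$$\sigma_{ab}=\sum_v\mu_v\kappa_v,\qquad\kappa_v=\sum_{e_-=v}p_e(u_e-u_v)(w_e-w_v).\tag{20}$$

Let $P$ be the transition matrix between vertices, and put $\Gamma_{vv'}=\sum_{t\ge0}[(P^t)_{vv'}-\mu_{v'}]$. Applying Eq. (2) to indicator functions gives
$$\begin{aligned}\langle f_ef_{e'}\rangle&=\mu_e\delta_{ee'}-\mu_e\mu_{e'}+\mu_e\Gamma_{e_+e'_-}p_{e'}+\mu_{e'}\Gamma_{e'_+e_-}p_e,\\ \langle f_vf_{v'}\rangle&=\mu_v\Gamma_{vv'}+\mu_{v'}\Gamma_{v'v}-\mu_v\delta_{vv'}+\mu_v\mu_{v'}.\end{aligned}\tag{21}$$

For $\beta=1$, the intensities are even under time reversal, and so are $u$ and $w$. In both classes, Eq. (18) thus yields Gaussian fluctuations with
$$\langle a_{nn}(\rho-\mu)\rangle=\frac{2}{\beta N}\,\mu u+O(N^{-2}).$$
This gives the first term of Eq. (4).

The mean $\langle\rho\rangle=\mu$ is exact. It follows from completeness of the eigenbasis and the invariance of the ensemble under $U\to e^{i\phi}U$.

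### B. Correlations between distinct eigenstates

For $k=2$, let $\rho_e$ and $\rho'_e$ be the diagonal entries of $G_e$, and let $g_e$ be the off-diagonal entry. Then
$$I(G)=I(\rho)+I(\rho')+q_\nu(\mathrm{Re}\,g)+q_\nu(\mathrm{Im}\,g)+O(g^4),$$
where $\nu=\rho\rho'/\mu$ on both edges and vertices.

We integrate over $g$. The phases $z$ deform its constraints by $O(1/N)$, which only adds to the smooth error. For $\beta=2$, the real and imaginary parts range independently over $\mathcal F$. For $\beta=1$, the real part is even and the imaginary part is odd, so their sum ranges once over $\mathcal F$. In either case the integral is proportional to $J(\nu)^\beta$. Since $Z(G)=Z(\rho)Z(\rho')$ at $g=0$,
$$\mathcal P_2(\rho,\rho')\propto\mathcal P_1(\rho)\,\mathcal P_1(\rho')\,W^\beta\,[1+\epsilon],\qquad W(\rho,\rho')=Z(\rho)Z(\rho')J(\nu).\tag{22}$$

To evaluate $J$, put $\hat\nu_v=\sum_{e_-=v}\nu_e$ and $\tilde p_e=\nu_e/\hat\nu_{e_-}$. Let $\tilde P$ be the corresponding stochastic matrix. Suppose first that $\nu_v=\hat\nu_v$, and write $f_e=\tilde p_ef_{e_-}+\xi_e$. Then $q_\nu=\sum_e\xi_e^2/\nu_e$, and the $\xi_e$ sum to zero over the edges leaving each vertex. The flow constraints fix the $f_v$ in terms of the $\xi_e$. Their Jacobian is $\det'(1-\tilde P)$, the product of the nonzero eigenvalues. Thus
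$$J\propto\Big(\frac{\prod_e\nu_e}{\prod_v\hat\nu_v}\Big)^{1/2}\frac1{\det'(1-\tilde P)}.\tag{23}$$

If $\nu$ is a normalized flow, the principal minors of $1-\tilde P$ are proportional to its stationary weights $\nu_v$. Therefore $\det'(1-\tilde P)=\det L(\nu)/\prod_v\nu_v$, and $J\propto1/Z(\nu)$. It follows that $W(\rho,\mu)=W(\mu,\rho')$ is constant, and we normalize it to one.

The lowest nonconstant term of $W$ is thus bilinear in $\rho-\mu$ and $\rho'-\mu$. Inserting it in Eq. (22) and using Sec. IV A gives
$$\langle a_{nn}b_{mm}\rangle_s=\frac{4}{\beta N^2}\,\partial_x\partial_y\ln W\big(\mu(1+xu),\mu(1+yw)\big)\Big|_{x=y=0}+O(N^{-5/2}).$$
Both parts of $\epsilon$ contribute only to the error. For the smooth part, this is because $a_{nn}$ and $b_{mm}$ have exactly zero mean under $\mathcal P_1$, so only its mixed derivative enters. The same expansion shows that $\langle a_{nn}\rangle_s=O(N^{-3/2})$, which is the stated bound on $K_{a1}$.

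Along these directions, $\hat\nu_v-\nu_v=xy\,\mu_v\kappa_v$. Relative to Eq. (23), the integrand of $J$ therefore acquires the factor $1+\tfrac12xy\sum_v\kappa_vf_v^2/\mu_v$. With Eq. (21) we get
$$2\,\partial_x\partial_y\ln W=-\sum_v\kappa_v+\sum_v\kappa_v(2\Gamma_{vv}-1+\mu_v)-2\,\partial_x\partial_y\ln{\det}'(1-\tilde P).\tag{24}$$

The periodic orbits enter through the expansion
$$-\ln\det(1-\zeta\tilde P)=\sum_{t\ge1}\frac{\zeta^t}{t}\sum_{|\gamma|=t}\tilde p_\gamma .$$
The derivative $\partial_x\ln\tilde p_e=\alpha_e$ sums to $A_\gamma$ along a closed path, and $\partial_y\ln\tilde p_e$ sums to $B_\gamma$. The mixed derivative is $\partial_x\partial_y\ln\tilde p_e=-\kappa_{e_-}$. The eigenvalue one of $\tilde P$ does not move, and all other eigenvalues lie inside the unit disk. The differentiated series therefore converges exponentially at $\zeta=1$:
$$-\partial_x\partial_y\ln{\det}'(1-\tilde P)=\sum_{t\ge1}\Big[\frac1t\sum_{|\gamma|=t}p_\gamma A_\gamma B_\gamma-\sum_v\kappa_v(P^t)_{vv}\Big].\tag{25}$$
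By Eq. (20),
$$\sum_{t\ge1}\Big[\sum_v\kappa_v(P^t)_{vv}-\sigma_{ab}\Big]=\sum_v\kappa_v(\Gamma_{vv}-1+\mu_v).$$
When this is inserted in Eqs. (25) and (24), the terms containing $\Gamma_{vv}$ cancel. What remains is $2\,\partial_x\partial_y\ln W=c_{ab}$, which establishes Eq. (5).

### C. Correction to the variance

Let $\rho_x=\mu(1+xu)+O(x^2)$ be the flow near $\mu$ that maximizes $x\sum_ea_e\rho_e-I(\rho)+I(\mu)$, and call the maximum $\Lambda(x)$. The Hessian of $I$ at $\rho_x$ is $q_\nu$ with $\nu=\rho_x^2/\mu$. Laplace's method, applied to Eq. (18) near $\mu$, gives for small $x$
$$\ln\big\langle e^{\beta Nx\,a_{nn}/2}\big\rangle=\frac{\beta N}2\Lambda(x)+\frac\beta2\ln W(\rho_x,\rho_x)+\frac{2-\beta}2\ln X(\nu)+O(N^{-1/2}).\tag{26}$$
This expansion may be differentiated at $x=0$, where the discarded events change each moment by an exponentially small amount.

For $\beta=2$, the Laplace prefactor is $Z^2J=W$. For $\beta=1$, we split $J=J_+J_-$ into integrals over even and odd flows. The prefactor is then $Z\,\Xi\,J_+=(WX)^{1/2}$, where $X(\nu)\propto\Xi(\nu)J_+/J_-$ and $X(\mu)=1$. Section IV B gives $\ln W(\rho_x,\rho_x)=c_{aa}x^2/2+O(x^3)$.

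To find $X$, consider an even variation $\delta\nu=\mu\eta$ at $\nu=\mu$. The difference between the even and odd variances of $f_e$ is $\langle f_ef_{\bar e}\rangle$, and likewise for vertices. Hence
$$2\,\delta\ln X=\sum_e\eta_e\Big(\frac{\langle f_ef_{\bar e}\rangle}{\mu_e}-\delta_{e\bar e}\Big)-\sum_v\eta_v\Big(\frac{\langle f_vf_{\bar v}\rangle}{\mu_v}+\delta_{v\bar v}\Big).$$
With Eq. (21) this becomes
$$2\,\delta\ln X=2\sum_v\Gamma_{\bar vv}\Big(\sum_{e_-=v}p_e\eta_e-\eta_v\Big)-\sum_e\mu_e\eta_e-\sum_v\mu_v\eta_v.\tag{27}$$

The right side vanishes if $\delta\nu\in\mathcal F$. The same calculation applies with $\mu$ replaced by any normalized even flow, so $X$ is constant on such flows. Now $\nu$ equals the normalized flow $2\rho_x-\mu$ plus $x^2\mu u^2+O(x^3)$. Equation (27) therefore gives $\ln X=d_{aa}x^2/2+O(x^3)$, where
$$d_{ab}=2\sum_v\Gamma_{\bar vv}\,\kappa_v-\sum_e\mu_eu_ew_e-\sum_v\mu_vu_vw_v.\tag{28}$$

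Differentiating Eq. (26) twice and polarizing in the observable yields
$$\langle a_{nn}b_{nn}\rangle=\frac{2\sigma_{ab}}{\beta N}+\frac2{\beta N^2}\big[c_{ab}+(2-\beta)d_{ab}\big]+O(N^{-5/2}).$$
This is the contribution of the terms $n=m$ to Eq. (1). By Eq. (5), the terms $n\ne m$ add $2c_{ab}[K(\tau)-1]/\beta N^2$. Their sum is Eq. (4).

As a check, take a single vertex, so that $U$ belongs to a circular ensemble. Then $\sigma_{ab}=\overline{ab}$ and $c_{ab}=d_{ab}=-\overline{ab}$. Our formulas agree with the exact results
$$\langle a_{nn}b_{nn}\rangle=\frac{2\,\overline{ab}}{\beta N+2},\qquad\langle a_{nn}b_{mm}\rangle=-\frac{\langle a_{nn}b_{nn}\rangle}{N-1}.$$

### D. Higher cumulants and the Ehrenfest time

Equation (26) determines the leading term of every cumulant:
$$\langle\!\langle a_{nn}^r\rangle\!\rangle=\Big(\frac2{\beta N}\Big)^{r-1}\big[\Lambda^{(r)}(0)+O(1/N)\big].\tag{29}$$
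For $\beta=1$, we may maximize over all normalized flows, because the local maximizer is unique and hence even.

With $D_r(\eta)=\sum_e\mu_e\eta_e^r-\sum_v\mu_v\eta_v^r$, the exponent expands as
$$I(\mu+\mu\eta)-I(\mu)=\sum_{r\ge2}\frac{(-1)^r}{r}D_r(\eta).$$
Put $\eta=xu+\eta'$. The cubic term couples $\eta'$ to $x^2\chi$, where $\chi_e=u_e^2-u_{e_-}^2$. By Sec. IV A, maximizing over $\eta'$ adds $x^4\sigma_{\chi\chi}/2$, with the mean of $\chi$ subtracted in $\sigma_{\chi\chi}$. Therefore
$$\Lambda'''(0)=2D_3(u),\qquad\Lambda''''(0)=-6D_4(u)+12\,\sigma_{\chi\chi}.\tag{30}$$

We now apply this to the refined network of Sec. I C, whose edges are paths $(e_1,\dots,e_{t_E})$. Let $M_j$ be the conditional average of $\sum_ta(t)$ given the first $j$ edges, with $M_0$ conditioned on the initial vertex. This is a martingale whose increments are the quantities $\alpha_{e_j}$ of the original graph.

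Write $M=M_{t_E-1}$ and $\alpha=\alpha_{e_{t_E}}$. On the refined graph, $u_{e_-}=M$ and $u_e=M+\alpha$. Since $\alpha$ has zero conditional mean,
$$D_3=3\,\overline{M\alpha^2}+\overline{\alpha^3},\qquad D_4=6\,\overline{M^2\alpha^2}+4\,\overline{M\alpha^3}+\overline{\alpha^4}.\tag{31}$$

For any function $F$ of the last edge, $\overline{MF}$ is a sum of time correlations between $a$ and a function of the vertex at which that edge starts. It is therefore independent of $t_E$. In particular, $D_3$ does not depend on $t_E$, and it is the growth rate of $\overline{M_j^3}$. The martingale differs from $\sum_{t=1}^ja(t)$ only by bounded boundary terms of zero mean. By exponential mixing,
$$D_3=\sum_{t,t'}\overline{a(0)a(t)a(t')}.$$

Next, expand $M^2$ into its increments $2M_{j-1}\alpha_{e_j}+\alpha_{e_j}^2$. Each has mean $\sigma_{aa}$, and its covariance with $\alpha^2$ decays exponentially in $t_E-j$. Thus $\overline{M^2\alpha^2}=t_E\sigma_{aa}^2+O(1)$, and
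$$D_4=6t_E\sigma_{aa}^2+O(1).$$

Finally, $\chi=2M\alpha+\alpha^2$. Its martingale increment is $2M\alpha+\alpha'$, where $\alpha'$ is the bounded increment belonging to the observable $\alpha^2$. By Eq. (20),
$$\sigma_{\chi\chi}=\overline{(2M\alpha+\alpha')^2}=4t_E\sigma_{aa}^2+O(1).$$
Equation (30) now gives $\Lambda''''(0)=12t_E\sigma_{aa}^2+O(1)$. Together with Eq. (29), this establishes Eq. (6).

For the baker's map with $a=\omega_0$, the averages are elementary, and $\Lambda''''(0)=12t_E-18$. At $t_E=1$ this is the negative value of the circular ensemble. The kurtosis changes sign as soon as the dynamics is resolved for a second step.

## V. SUMMARY AND OUTLOOK

We have obtained the generalized form factor of network quantizations of hyperbolic Markov maps through order $1/T_H^2$, on both sides of the Heisenberg time. The question raised in Ref. [6] has a negative answer. A universal dependence on $\tau$ does exist, but it is $K(\tau)$ rather than $K(\tau)/\tau$, and it occurs one order later. Its coefficient measures how the short periodic orbits deviate from the ergodic average. The variance and third cumulant of a matrix element are fixed at leading order by classical correlation functions. The fourth cumulant is the first whose leading term depends on the Ehrenfest time.

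Our error estimates hold at fixed $t_E$, and hence also if $t_E$ grows sufficiently slowly with $N$. They do not reach $t_E\sim\ln N$, and they do not cover a single deterministic quantization of a smooth system. For smooth systems we have only the leading-order semiclassical argument of Sec. II. Since $c_{ab}$ is unchanged by refinement, we conjecture that Eq. (5) carries over, with the usual stability weights in Eq. (3). Equation (6) likewise suggests an excess kurtosis of order $\hbar^{f-1}\ln(1/\hbar)$ for $f$ degrees of freedom. Establishing these statements remains open.

## APPENDIX: ESTIMATES FOR THE OPEN NETWORK

The constants below do not depend on $N$.

### 1. Resolvent bound

We use a covering argument of the kind employed for eigenvector delocalization [18]. Suppose that $\|(\zeta-U_o)\psi\|\le\delta^2$ for a unit vector $\psi$ and some $|\zeta|=1$. Since little norm is lost, $\psi$ is $O(\delta)$ on the edges adjacent to $0$, and $\|(\zeta-U)\psi\|=O(\delta)$. For $\beta=1$, the vector $\mathcal T\psi$ has the same two properties, so we may take $\psi$ to be $\mathcal T$-invariant.

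Round $\max(\|\psi_e\|,\delta)$ up to a number $r_e$ of the form $2^j\delta$, and put $r_v=\max_{e_-=v}r_e$. Vectors with given radii are covered to accuracy $O(\delta)$ by $\prod_e(Cr_e/\delta)^{\beta N_e}$ points.

For each point, the volume of a spherical cap bounds the probability that all vertex equations hold to this accuracy. At a vertex with $v=\bar v$, one uses instead the volume of a tube around the real vectors. The resulting bound is $\prod_v(C\delta/r_v)^{\beta N_v-O(1)}$. For given radii and $\zeta$, the total probability is therefore at most
$$C^N\delta^{-C}\prod_e\big(r_e/r_{e_-}\big)^{\beta N_e},\tag{A1}$$
with $C$ independent of $\delta$.

Each ratio in Eq. (A1) is at most one, and approximate conservation of the norm requires $r_e\le Cr_{e_+}$. Along a path from a vertex with $r_v\ge1/C$ to the vertex $0$, the ratios thus have product $O(\delta)$. Hence (A1) is at most $C^N\delta^{\beta N\min_e\mu_e-C}$. This is exponentially small for small fixed $\delta$. The number of choices for the radii and for a $\delta$-net of values of $\zeta$ is independent of $N$.

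Outside this event, the resolvent is bounded for $|\zeta|\ge1$, and $\|U_o^t\|$ decays exponentially. The argument applies equally to $V_\perp$, with $N_v-k$ in place of $N_v$. The bound also keeps $G_0^{-1}$ bounded, because every unit combination of the $\psi_i$ is an approximate eigenvector of $U$.

### 2. Concentration

Let $\Phi$ be a function of independent Haar matrices of dimensions at least $n$, with Lipschitz constant $\lambda$ in the Hilbert–Schmidt norm. Then [19]
$$\mathrm{Prob}\big(|\Phi-\langle\Phi\rangle|\ge t\big)\le2e^{-c\,nt^2/\lambda^2},$$
with an absolute constant $c$. We extend functions from the set where the resolvent bound holds without increasing $\lambda$.

The entries of $\Sigma$ have $\lambda=O(1)$. They are convergent power series in $V'$ without constant term, so invariance under $V'\to e^{i\phi}V'$ makes their mean vanish on that set. Hence $\Sigma=O(N^{-1/2})$, with Gaussian tails. By the Schur complement in Eq. (17), the resolvent bound then holds in the conditioned ensemble as well, uniformly for $G$ near $\mu$.

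Where the bound holds, $\ln|\det(\zeta-U_o)|$ equals
$$\tfrac12\,\mathrm{tr}\ln\max\{(\zeta-U_o)^\dagger(\zeta-U_o),\,\delta^4\}.$$
This function has $\lambda=O(\sqrt N)$ everywhere. By interlacing, it changes by $O(1)$ under modifications of bounded rank. Its fluctuations are therefore $O(1)$ with Gaussian tails, and its mean varies with $G$ only by $O(1)$. The same holds for $V_\perp$. Consequently, weighting with the determinants in Eq. (11) preserves all the estimates above. With Eq. (16), it also follows that $\mathcal D$ is uniformly bounded by a constant times its value at $G=\mu$ and $z_1=z_2$.

The fixed powers of $\det G_e$ and $\det G_v$ in Eq. (12) are bounded by $Ce^{CI}$. To see this, follow a path from $0$ and use $\det G_{e_+}\ge\det G_e$. The factor $e^{-\beta NI/2}$ therefore confines $G$ to any fixed neighborhood of $\mu$, up to an exponentially small probability.

### 3. Average over the last vertex

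For $k=2$, the average over $V_0'$ is
$$F(y)=\big\langle|\det(1-V)|^\beta\,|\det(1-Ve^{iy})|^\beta\big\rangle .$$
Here $V$ is circular, and $y$ is the diagonal matrix of eigenphases of $S'(z_1)^\dagger S'(z_2)$.

A Schur complement on the channel $j$ gives $\det(1-Ve^{iy})=D\,(1-e^{i(\vartheta+y_j)})$, where $D$ and $\vartheta$ do not depend on $y_j$. Multiplying row $j$ and column $j$ of $V$ by a common phase shows that $\vartheta$ is uniform and independent of $D$. The function $|1-e^{i\vartheta}|^\beta$ is Lipschitz, so the Cauchy–Schwarz inequality yields
$$F(y)\le F(0),\qquad|\partial F/\partial y_j|\le CF(0).\tag{A2}$$
The sum of the absolute changes of the $y_j$ is bounded by the trace norm of the change of the matrix. In Sec. III B this norm is $O(|G-\mu|/N)$, as required.

### 4. Level statistics

The number $\theta$ is an eigenphase of $U$ when $V_0S(e^{i\theta})$ has the eigenvalue one. At fixed $U_o$ and $\theta$, this matrix is similar to a circular one. Its eigenphases move with $\theta$ at speeds given by expectation values of $Q=iS^\dagger\partial_\theta S$ in uniformly distributed eigenvectors.

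The matrix $Q$ is bounded. Moreover,
$$\mathrm{tr}\,Q=N+2\,\partial_\theta\arg\det(1-e^{-i\theta}U_o)=N+O(1)$$
by concentration and phase invariance. The speeds are therefore $N/N_0+O(N^{-1/2})$. In a window of width $O(1/N)$, the levels of $U$ thus converge to the rescaled levels of a circular ensemble. Since $Q$ is bounded, the number of levels in the window has bounded moments. Hence $K(\tau)$ tends to its random-matrix value.

By Eqs. (12) and (A2), the two-level function divided by $|s|^\beta$ is a normalization constant times a uniformly Lipschitz function of $s$, equal to one at $s=0$. The convergence just shown bounds that constant. It also forces locally uniform convergence to the random-matrix limit, which is positive. The weighted average of $F(y)$ is therefore comparable to $F(0)$ for bounded $s$, and the bounds (A2) are the relative errors used in Eq. (18).
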